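# Minimax-optimal Contextual Bandits for Every Class of Randomized Policies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study adversarial contextual bandits with $K$ arms against an arbitrary class of randomized policies. For nonparametric classes, the best known regret bounds exceed the full-information ones by a power of the horizon. We remove this gap for oblivious adversaries: for every class, $KN$ rounds of bandit feedback are as good as $N$ rounds of full information, up to logarithmic factors. In particular, bandit feedback multiplies the minimax regret by at most $\tilde O(\sqrt K)$. Our approach writes the competitor as a sum of corrections along a chaining tree, and learns each small correction on an amplified scale in a small fraction of the runs. For classes of sequential entropy $\varepsilon^{-p}$, we obtain the optimal exponent $\max\{1/2,1-1/p\}$. Against adaptive adversaries, we show that the optimal exponent is $\max\{1/2,p/(p+1)\}$.

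## 1. Introduction

At each round $t=1,\dots,T$, a contextual bandit algorithm receives a context $x_t\in\mathcal X$ and draws an arm $a_t\in[K]$. It then observes the single entry $\ell_t(a_t)$ of a loss vector $\ell_t\in[0,1]^K$. It is compared with a class $\Pi$ of randomized policies, which are maps from $\mathcal X$ to the simplex $\Delta_K$, through the regret

$$\mathrm{Reg}_T(\pi)=\sum_{t=1}^T\ell_t(a_t)-\sum_{t=1}^T\langle\pi(x_t),\ell_t\rangle,\qquad \pi\in\Pi. \tag{1}$$

Typical classes consist of smooth maps, or of linear functions or networks followed by a soft choice of arm.

A basic question is how much is lost by observing one entry of $\ell_t$ instead of all of them. For deterministic policies, the answer is about $\sqrt K$. For randomized policies, the optimal full-information rates rely on chaining, which has not been known to give the same rates under bandit feedback. Foster and Krishnamurthy (2018) bound the price of bandit information by $\tilde O(K(T/\mathfrak R)^{1/3})$, where $\mathfrak R$ is a sequential Rademacher complexity. To our knowledge, it has remained open whether a polynomial dependence on $T$ is necessary.

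In this work, we show that it is unnecessary against oblivious adversaries and necessary against adaptive ones. Our starting point is the chaining tree of Liautaud, Gaillard and Wintenberger (2024) for online regression. There, the competitor is a sum of corrections along a path, and each correction is learned at a cost proportional to its own size. Importance weighting spoils this proportionality: a learner that controls a fraction $\lambda$ of the rounds pays a cost proportional to $\sqrt\lambda$. We restore it by letting this learner control a constant fraction of the rounds in a fraction $\lambda$ of the *runs*.

### 1.1 Related work

#### 1.1.1 The price of bandit information

Exp4 has regret $O(\sqrt{KT\ln|\Pi|})$ for finite classes (Auer et al., 2002). McMahan and Streeter (2009) and Eldowa et al. (2024) improve the factor $K$ when the policies are similar. Daniely and Helbertal (2013) show that the price is $\tilde O(\sqrt K)$ for deterministic multiclass predictors.

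For real-valued classes of sequential entropy $\varepsilon^{-p}$, the full-information exponent is $\max\{1/2,1-1/p\}$ (Rakhlin et al., 2015). The closest work to ours is that of Foster and Krishnamurthy (2018). They obtain the bandit exponent $\max\{\frac{p+2}{p+4},\frac p{p+1}\}$, without a matching lower bound.

#### 1.1.2 Chaining with partial feedback

Gaillard and Gerchinovitz (2015) and Liautaud et al. (2024) give chaining algorithms under full information. Cesa-Bianchi et al. (2017) treat one-sided feedback, and Eldowa and Gaillard (2026) treat two-point feedback. Both feedback models reveal differences between the losses of nearby actions, which one-point feedback does not. In view of a lower bound of Gerchinovitz and Lattimore (2016), Cesa-Bianchi et al. suggest that chaining might not help with bandit feedback. We exploit the small *mass* of a correction rather than a small range of losses, so that lower bound does not apply.

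| References | Assumptions | Upper bound |
|---|---|---|
| This paper | any class, oblivious | $K R^{\rm full}_{\lceil T/K\rceil}$ and $\sqrt K R^{\rm full}_T$ |
| This paper | entropy $\varepsilon^{-p}$, oblivious | $T^{\max\{1/2,\,1-1/p\}}$ |
| This paper | entropy $\varepsilon^{-p}$, adaptive | $T^{\max\{1/2,\,p/(p+1)\}}$ |
| Foster and Krishnamurthy (2018) | entropy $\varepsilon^{-p}$, adaptive | $T^{\max\{(p+2)/(p+4),\,p/(p+1)\}}$ |
| Auer et al. (2002) | finite class | $\sqrt{KT\ln\lvert\Pi\rvert}$ |

*Table 1: Regret bounds up to logarithmic factors. Here $R^{\rm full}_N$ is the full-information minimax regret, rounded up to 1 if smaller. The entropy rows treat $K$ as a constant. The first three rows are optimal.*

### 1.2 Contributions and outline of the paper

Section 2 presents an explicit algorithm with the optimal exponents against both types of adversary. Section 3 proves our main result, which compares bandit and full-information regret class by class, with the optimal dependence on $K$. We then derive a margin bound and give matching lower bounds. All proofs are in the appendices.

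## 2. Minimax regret with chaining trees: drawing the depth at random

**Setting and notations.** The learner knows $\Pi$, $T$ and $K\ge2$. An *oblivious* adversary fixes the sequence $(x_t,\ell_t)_{t\le T}$ in advance. An *adaptive* one may choose $(x_t,\ell_t)$ based on $a_1,\dots,a_{t-1}$. We set

$$R^{\rm ban}_T(\Pi)=\inf_{\text{learners}}\ \sup_{(x_t,\ell_t)_{t\le T}}\ \sup_{\pi\in\Pi}\mathbb E\,\mathrm{Reg}_T(\pi),$$

and define $R^{\rm full}_T(\Pi)$ in the same way for learners that observe all of $\ell_t$.

For $v\in\mathbb R^K$ and $A\subset[K]$, we write $v(A)=\sum_{a\in A}v(a)$, and $v1_A$ for $v$ with its entries outside $A$ set to zero. The *mass* of $v$ is $|v|=v([K])$. The letters $C,c$ denote absolute constants, and $\Lambda=\ln(eKT)$.

We say that $\Pi$ has *entropy exponent* $p$ if its sequential sup-norm entropy is $O(\varepsilon^{-p})$. This means that, for every complete binary tree labelled by contexts, there are $\exp(O(\varepsilon^{-p}))$ trees labelled by $\mathbb R^K$ such that, along each path, each policy stays within $\varepsilon$ of one of them in sup norm.

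### 2.1 Chaining tree

An *expert* maps $(x_1,\dots,x_t)$ to $\mathbb R^K$. A finite set of experts is an *online cover* at scale $\varepsilon$ if, for every $\pi\in\Pi$ and every context sequence, one of its members is within $\varepsilon$ of $\pi(x_t)$ in sup norm at all rounds.

Fix online covers $\mathcal E_0,\dots,\mathcal E_J$ at scales $2^{-j}$. Set

$$\mu_{-1}=0,\qquad\mu_j=(1-2K2^{-j})_+,\qquad\lambda_j=\mu_j-\mu_{j-1},\qquad\lambda_{J+1}=1-\mu_J .$$

Then $\lambda$ is a probability vector, with $\lambda_j\le2K2^{-j}$ for $j\le J$ and $\lambda_{J+1}\le 2K2^{-J}$.

**Definition 1 (Chaining tree of policies).** A node of depth $j$ is a tuple $\nu=(e_0,\dots,e_j)\in\mathcal E_0\times\dots\times\mathcal E_j$. At each round, we attach to it the following vectors.

- The lower envelope is $u_\nu=\max_{i\le j}(e_i-2^{-i})_+$, taken coordinatewise.
- Let $v'$ be the sum of the corrections of its ancestors. The correction $\theta_\nu$ is the vector of mass $\lambda_j$ such that $v'+\theta_\nu$ lies on the segment $[v',u_\nu]$. If this does not define a nonnegative vector, $\theta_\nu$ is the constant vector of mass $\lambda_j$.
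- The advice is $g_\nu=\theta_\nu/\lambda_j\in\Delta_K$. Depths with $\lambda_j=0$ give no advice.

Unlike those of Liautaud et al. (2024), these corrections are nonnegative and have prescribed masses. The competitor therefore becomes a *mixture* of advice from the different depths, with known weights. Let $H_j\ge1$ bound the logarithm of the number of nodes of depth $j$.

### 2.2 First algorithm: training the depths separately

> **Algorithm 1.** In the *frozen* version, draw one depth from $\lambda$, use it as $j_t$ in all rounds, and set $\rho_j=1$. In the *fresh* version, draw $j_t\sim\lambda$ anew in each round, and set $\rho_j=\lambda_j$. Let $\eta_j=\sqrt{4\rho_jH_j/(3KT)}$. At round $t$:
>
> 1. For each depth $j$, let $q_{j,t}$ be the average of the advice $g_{\nu,t}$ of its nodes, with weights proportional to $\exp(-\eta_j\sum_{s<t}\langle g_{\nu,s},\hat\ell_{j,s}\rangle)$.
> 2. Draw $a_t\sim q_{j_t,t}$. If $j_t=J+1$, play any arm.
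> 3. Set $\hat\ell_{j,t}(a)=\dfrac{\ell_t(a)\,1\{j_t=j,\ a_t=a\}}{\rho_jq_{j,t}(a)+\eta_j}$.

Each depth runs Exp4 with the implicit exploration of Neu (2015).

**First result.**

**Theorem 1.** *Against an oblivious adversary, the frozen version satisfies*

$$\sup_{\pi\in\Pi}\mathbb E\,\mathrm{Reg}_T(\pi)\le\lambda_{J+1}T+\sum_{j\le J}\lambda_j\sqrt{12KTH_j}.$$

*Against an adaptive adversary, the fresh version satisfies*

$$\mathbb E\sup_{\pi\in\Pi}\mathrm{Reg}_T(\pi)\le\lambda_{J+1}T+\sum_{j\le J}\sqrt{12\lambda_jKTH_j}.$$

*If $\Pi$ has entropy exponent $p$ and $K$ is fixed, suitable covers make these bounds $\tilde O(T^{\max\{1/2,1-1/p\}})$ and $\tilde O(T^{\max\{1/2,p/(p+1)\}})$, respectively.*

The proof is in Appendix B.

**Minimax optimality.** Both exponents are optimal, by Proposition 1 below. The first improves on Foster and Krishnamurthy (2018) for every $p$. The second improves on their result for $p<2$, in their own adaptive protocol.

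**Complexity.** The tree is exponentially large in general. For $\alpha$-Hölder policies on $[0,1]^d$, where $p=d/\alpha$, we can take covers that are constant on dyadic cubes of side $2^{-\lceil j/\alpha\rceil}$. The advice at depth $j$ is then constant on each such cube. The frozen version can therefore run one anytime Exp3 per visited cube of the drawn depth. This gives the same exponent with one Exp3 update per round.

## 3. Optimal price of bandit feedback for every class

Algorithm 1 loses powers of $K$ because it forces every coordinate of every correction to be nonnegative. A signed correction of Euclidean norm $\varepsilon$ and entropy $H$ can be learned at cost about $\varepsilon\sqrt{KTH}$, provided that it lies on arms sampled at rate about $1/K$. Our second strategy arranges this without forced exploration.

**Sharing the arms among components.** The strategy has logarithmically many components. Component $k$ is responsible for the competitor's restriction to a set of arms of mass at most $2^{-k}$. It is switched on for the whole game with probability $2^{-k}$, and then multiplies its recommendation by $2^k$. Arms that it would still sample too rarely are handed to component $k+1$. These sets depend on the competitor, so we encode them with few symbols and treat them as part of the chain.

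The analysis uses the information ratio of Russo and Van Roy (2016), with minimax duality as in Bubeck et al. (2015). Chained information bounds appear in Asadi et al. (2018) and Gouverneur et al. (2024). Randomly activated learners at several scales are used for a different purpose by Wei and Luo (2021).

**Second result.**

**Theorem 2.** *For every $\mathcal X$, every nonempty class $\Pi$ of randomized policies, and all $1\le N\le T$,*

$$R^{\rm ban}_T(\Pi)\le C\Lambda^{7/2}\Big(\frac TN+\sqrt{\frac{KT}N}\Big)\max\{R^{\rm full}_N(\Pi),1\}.$$

*In particular,*

$$R^{\rm full}_T(\Pi)\le R^{\rm ban}_T(\Pi)\le C\Lambda^{7/2}\sqrt K\,\max\{R^{\rm full}_T(\Pi),1\},$$

$$R^{\rm ban}_T(\Pi)\le C\Lambda^{7/2}K\max\{R^{\rm full}_{\lceil T/K\rceil}(\Pi),1\}.$$

The proof is in Appendix C. It assumes no growth condition on the entropy of $\Pi$.

**Margin bounds.** Let $\mathcal F$ be a class of maps $f:\mathcal X\to[-1,1]^K$ with $\sum_af(x)_a=0$. Suppose that the unnormalized sequential Rademacher complexity of each coordinate class at horizon $T$ lies in $[1,\mathfrak R]$.

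**Corollary 1.** *For every $\gamma\in(0,1]$, some learner guarantees, against every oblivious adversary,*

$$\mathbb E\sum_t\ell_t(a_t)\le\inf_{f\in\mathcal F}\sum_t\sum_a\ell_t(a)1\{f(x_t)_a\ge-\gamma\}+CK^{5/2}\Lambda^5\,\frac{\mathfrak R}{\gamma}.$$

The proof is in Appendix D. The corresponding term of Foster and Krishnamurthy (2018) is $\tilde O(K(\mathfrak R/\gamma)^{2/3}T^{1/3})$. For the linear classes and norm-bounded networks they consider, the dependence on the horizon thus improves from $T^{2/3}$ to $\sqrt T$. A dimension-free $\sqrt T$ surrogate bound was known for Euclidean linear predictors with multiclass losses (van der Hoeven, 2020).

**Minimax optimality and the role of the adversary.** Let $\mathcal X=\{1,2,\dots\}$ and $w_x=x^{-1/p}$. Let $\Pi_p$ consist of the policies

$$\pi_h(x)=(1-w_x)\delta_1+w_x\delta_{h(x)},\qquad h:\mathcal X\to[K],$$

where $\delta_a$ is the point mass on arm $a$. Specifying $h$ on $\{x\le\varepsilon^{-p}\}$ gives a uniform $\varepsilon$-cover, so $\Pi_p$ has entropy exponent $p$.

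**Proposition 1.** *Let $p>0$ and $\bar p=\max\{p,2\}$.*

1. *For all $T\ge1$, $R^{\rm full}_T(\Pi_p)\le C\Lambda T^{1-1/\bar p}$.*
2. *For all $T\ge K$, $R^{\rm ban}_T(\Pi_p)\ge cK^{1/\bar p}T^{1-1/\bar p}$.*
3. *For every bandit learner, there are an adaptive adversary and a fixed $\pi\in\Pi_p$ with $\mathbb E\,\mathrm{Reg}_T(\pi)\ge T^{p/(p+1)}/32$.*

The proof is in Appendix E. Items 1 and 2 show that the last bound of Theorem 2 is tight up to logarithms, jointly in $K$ and $T$, for every $p$. Item 3 shows that Theorem 2 fails against adaptive adversaries as soon as $p>1$.

## 4. Conclusion and perspectives

Against oblivious adversaries, full information determines the bandit minimax regret of every class of randomized policies up to a factor $\tilde O(\sqrt K)$. Against adaptive adversaries, the two can differ by a power of $T$, and we have identified the worst-case exponent for each entropy growth.

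Three limitations remain. The learner of Theorem 2 comes from a minimax argument, whereas our explicit algorithm has a worse dependence on $K$. The oblivious guarantees hold in expectation, since they average over a draw made once. Finally, we have not optimized the logarithmic factors.

# APPENDIX

## A. Encoding a function with few symbols

Let $\mathcal G$ be a class of $[-1,1]$-valued functions, whose arguments we call *queries*. Consider a complete binary tree of depth $d$ whose internal nodes carry pairs $(y,s)$ of a query and a real number. It is *$\varepsilon$-shattered* if, for each path $\sigma\in\{\pm1\}^d$, some $g\in\mathcal G$ satisfies $\sigma_i(g(y_i)-s_i)\ge\varepsilon$ at every node of the path. Let $\mathrm{fat}_\varepsilon(\mathcal G)$ be the largest such depth, with $\mathrm{fat}_\varepsilon(\emptyset)=-1$.

The following construction is due to Ben-David et al. (2009) for binary classes and to Rakhlin et al. (2015) for real-valued ones.

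**Lemma 1 (Code at scale $\varepsilon$).** *Let $\varepsilon\le1$ and $d=\mathrm{fat}_\varepsilon(\mathcal G)<\infty$. There is an encoder that knows $g\in\mathcal G$ and responds to each of $Q$ adaptively chosen queries with a blank or with one of at most $4/\varepsilon$ symbols. It has the following properties.*

1. *The queries and responses so far determine an answer within $3\varepsilon$ of the value of $g$ at the current query.*
2. *At most $d$ responses are not blank.*
3. *If $g$ and the queries are random, the entropies of the $Q$ responses sum to at most $d\ln(4eQ/\varepsilon)$.*

*Queries may be skipped, in which case the response is blank.*

**Proof.** Start from $V=\mathcal G$. Given a query $y$, let $V_b$ be the set of members of $V$ whose value at $y$ lies in the bin $[b\varepsilon,(b+1)\varepsilon)$. Let $\hat b$ maximize $\mathrm{fat}_\varepsilon(V_b)$, and let $b$ be the bin of $g(y)$.

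If $|b-\hat b|\le2$, send a blank; the answer is the center of bin $\hat b$. Otherwise, send $b$ and replace $V$ by $V_b$; the answer is the center of bin $b$. In this second case, $\mathrm{fat}_\varepsilon(V_b)<\mathrm{fat}_\varepsilon(V)$. Indeed, if equality held, $V_b$ and $V_{\hat b}$ would both have full dimension and be $2\varepsilon$ apart at $y$, so $V$ would shatter a deeper tree. Since $g$ stays in $V$, items 1 and 2 follow.

A response that is not blank with probability $u$ has entropy at most

$$u\ln(e/u)+u\ln(4/\varepsilon)\le u\ln(4Q/\varepsilon)+1/Q.$$

These probabilities sum to at most $d$, which gives item 3 for $d\ge1$. For $d=0$, all responses are blank. ∎

## B. Proof of Theorem 1

**Step 1: Decomposing the competitor.** Fix $\pi$ and the context sequence. Let $\nu_0,\dots,\nu_J$ be the path formed by experts that approximate $\pi$ at each scale.

At every round, $u_{\nu_j}$ increases with $j$, is at most $\pi(x_t)$, and has mass at least $\mu_j$. By induction on $j$, the corrections on this path are given by the segment rule, and their sum up to depth $j$ is at most $u_{\nu_j}$. Losses are nonnegative, so

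$$\langle\pi(x_t),\ell_t\rangle\ge\sum_{j\le J}\lambda_j\langle g_{\nu_j,t},\ell_t\rangle. \tag{2}$$

**Step 2: The regret of one depth.** Fix a depth and drop its index. Suppose that it is selected in each round with conditional probability $\rho$. The exponential weights bound and Jensen's inequality give, for all $\nu$,

$$\sum_t\langle q_t-g_{\nu,t},\hat\ell_t\rangle\le\frac H\eta+\frac\eta2\sum_{t,a}q_t(a)\hat\ell_t(a)^2 .$$

Conditionally on the past and on $(x_t,\ell_t)$, the mean of $\sum_aq_t(a)\hat\ell_t(a)^2$ is at most $K/\rho$. The mean of $\langle q_t,\ell_t-\hat\ell_t\rangle$ is at most $\eta K/\rho$.

Next, $z/(1+z)\le\ln(1+z)$ implies that $e^{\eta\hat\ell_t(a)}$ has conditional mean at most $1+\eta\ell_t(a)$. By convexity, $\exp(\eta\sum_{s\le t}\langle g_{\nu,s},\hat\ell_s-\ell_s\rangle)$ is a supermartingale. Hence $\mathbb E\max_\nu\sum_t\langle g_{\nu,t},\hat\ell_t-\ell_t\rangle\le H/\eta$. Adding these bounds,

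$$\mathbb E\max_\nu\sum_t\langle q_t-g_{\nu,t},\ell_t\rangle\le\frac{2H}\eta+\frac{3\eta KT}{2\rho}=\sqrt{12KTH/\rho}. \tag{3}$$

**Step 3: Summing over depths.** For the fresh version, the expected cumulative loss is at most $\lambda_{J+1}T+\sum_j\lambda_j\mathbb E\sum_t\langle q_{j,t},\ell_t\rangle$. Apply (2), and then (3) with $\rho=\lambda_j$.

For the frozen version, condition on the drawn depth and apply (3) with $\rho=1$. The sequence $(x_t,\ell_t)$ does not depend on this draw, so we may average over it and apply (2).

**Step 4: Rates.** Consider the class of maps $(x,a)\mapsto\pi(x)(a)$. On an $\varepsilon$-shattered tree, an $\varepsilon/2$-cover needs a different element for each path. This class therefore has $\mathrm{fat}_\varepsilon=O(\varepsilon^{-p})$.

Apply Lemma 1 at scale $2^{-j}/3$, querying all $K$ coordinates in each round. Each response string with at most $\mathrm{fat}_{2^{-j}/3}$ non-blank entries defines an expert, and these experts form an online cover. Thus $H_j=O(2^{jp}\Lambda)$ whenever $2^j\le T$.

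Up to logarithms, the two bounds are

$$2^{-J}T+\sqrt T\sum_{j\le J}2^{j(p/2-1)}\qquad\text{and}\qquad2^{-J}T+\sqrt T\sum_{j\le J}2^{j(p-1)/2}.$$

Take $2^J\asymp T^{1/\max\{p,2\}}$ in the first and $2^J\asymp T^{1/\max\{p+1,2\}}$ in the second. ∎

## C. Proof of Theorem 2

Let $R=\max\{R^{\rm full}_N(\Pi),1\}$ and $\beta=R^2/N$. If $N\le384R$, the bound $R^{\rm ban}_T\le T$ suffices. Otherwise, let $n\ge1$ be the largest integer with $2^{-n}>192nR/N$. Then $n\le\log_2T$ and $2^{-n}\le768nR/N$. Set

$$J=n+\lceil\tfrac12\log_2K\rceil,\qquad L=\lceil\log_2T\rceil,\qquad m_0=1,\qquad m_k=\frac{2^{-k}}{2n}\quad(k\ge1).$$

**Step 1: Reduction to a finite prior.** We may assume that losses are binary. Indeed, replacing each observed loss by a Bernoulli variable with that mean preserves the expected regret against a fixed policy.

Call $\omega=(\pi,(x_t,\ell_t)_{t\le T})$ an *environment*. It suffices to prove the bound for the Bayesian regret under every finitely supported prior on environments, with a learner that knows the prior. To see this, fix a finite set of environments. The minimax theorem for matrix games gives a mixture of deterministic learners that meets the bound on each of them. By Kuhn's theorem, this mixture is equivalent to a map from histories to $\Delta_K$.

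The space of such maps is compact in the product topology, and each environment imposes a closed constraint. The finite intersection property then gives one learner for all environments. From now on, $\omega$ is drawn from a finite prior, and $\pi_t=\pi(x_t)$.

**Step 2: Full information bounds the dimension.** Let $\mathcal G=\{(x,z)\mapsto\langle\pi(x),z\rangle:\pi\in\Pi\}$, where $z\in[-1,1]^K$. We claim that

$$\mathrm{fat}_\varepsilon(\mathcal G)\le16\beta/\varepsilon^2\qquad\text{for all }\varepsilon>4R/N. \tag{4}$$

Suppose that a tree of depth $1\le d\le N$ is $\varepsilon$-shattered. Play $d$ blocks of $\lfloor N/d\rfloor$ rounds, followed by zero losses. In block $i$, at the node $(x,z,s)$, present $x$ with losses $\ell_t(a)=(1-\zeta_tz(a))/2$, where the $\zeta_t$ are independent random signs. Then move to the child given by the sign of their sum $S_i$.

Every learner has expected loss $1/2$ per round of a block. For the policy associated with the realized path, $S_i\langle\pi(x),z\rangle\ge S_is+\varepsilon|S_i|$, and $\mathbb E[S_is]=0$. Khinchine's inequality gives

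$$R\ge\frac\varepsilon2\,d\sqrt{\lfloor N/d\rfloor/2}\ge\frac\varepsilon4\sqrt{dN}.$$

For $\varepsilon>4R/N$, this excludes $d=N$ and proves (4).

All codes below are independent copies of the encoder of Lemma 1 for $\mathcal G$, run on the true $\pi$ at scales above $4R/N$. The learner does not see their responses. They only define random variables whose posterior means it can compute.

**Step 3: A chain of approximations.** Take a Hadamard matrix of order $K'\in[K,2K)$, and let $h_1,\dots,h_{K'}$ be its rows restricted to $K$ columns. Then $\frac1{K'}\sum_i\langle h_i,v\rangle^2=\|v\|_2^2$ for all $v\in\mathbb R^K$.

Let $\mathcal Z_s$ be the set of vectors $\sum_{g=1}^s\pm h_{i_g}1_{I_g}$, where $I_1,\dots,I_s$ are disjoint, possibly empty intervals of $[K]$. It has at most $(4K^3)^s$ elements. If $\langle z,v\rangle\le\delta$ for all $z\in\mathcal Z_s$, then

$$\sum_{g=1}^s\|v1_{I_g}\|_2\le\delta\qquad\text{for all such intervals.} \tag{5}$$

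For $s=1$, this gives $\|v\|_2\le\delta$. For general $s$, we use a splitting in the style of Montgomery-Smith (1990). Write $v=u+w$, where $u$ holds the entries larger than $\delta/s$ in absolute value.

By (5) applied to singletons, there are fewer than $s$ such entries, and $\|u\|_1\le\delta$. Now cut $[K]$ greedily into intervals on which the squared norm of $w$ lies in $(\delta^2/s^2,2\delta^2/s^2]$, leaving a remainder of squared norm at most $\delta^2/s^2$. By (5), there are fewer than $s$ such intervals. Hence $\|w\|_2\le\delta\sqrt{2/s}$.

For $0\le j\le J$, let $\varepsilon_j=2^{-\min\{j,n\}}$ and $s_j=4^{(j-n)_+}$. The $j$-th *chain code* has scale $\varepsilon_j$ and receives, at round $t$, all the queries $(x_t,z)$ with $z\in\mathcal Z_{s_j}$. Using a fixed rule, choose $\pi^j_t\in\Delta_K$ that agrees with all its round-$t$ answers within $3\varepsilon_j$. Such a vector exists because $\pi_t$ is one.

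Apply the splitting with $\delta=6\varepsilon_j$. With $\mathbb B_1,\mathbb B_2$ the unit balls of the $\ell_1$ and $\ell_2$ norms, we obtain $\pi_t-\pi_t^j\in6\cdot2^{-n}\mathbb B_1+9\cdot2^{-j}\mathbb B_2$. Moreover,

$$\|\pi_t-\pi^j_t\|_2\le6\cdot2^{-j}\quad(j\le n),\qquad\|\pi_t-\pi^J_t\|_1\le15\cdot2^{-n}. \tag{6}$$

Using a fixed rule that depends only on the increment, we can therefore write

$$\pi^j_t-\pi^{j-1}_t=u^j_t+w^j_t,\qquad\|u^j_t\|_1\le12\cdot2^{-n},\qquad\|w^j_t\|_2\le27\cdot2^{-j}. \tag{7}$$

By Lemma 1 and (4), the entropies of all responses of the $j$-th chain code sum to at most

$$C\beta\varepsilon_j^{-2}s_j\Lambda=C\beta4^j\Lambda. \tag{8}$$

**Step 4: Sharing the arms.** We first define a *virtual* process in which all components $k=0,\dots,n$ are switched on. At round $t$, it draws an independent slot $i_t$, equal to $0$ with probability $1/2$ and to each $k\in[n]$ with probability $1/(2n)$. It then draws $a_t\sim q^{i_t}_t$.

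Component $k$ observes $O^k_t=(i_t,a_t,\ell_t(a_t))$ if $i_t\le k$, and a blank otherwise. Its information is

$$\mathcal H^k_t=\sigma(x_1,\dots,x_t,O^k_1,\dots,O^k_{t-1}),$$

which increases with both $t$ and $k$. We define the $\mathcal H^k_t$-measurable distributions $q^k_t$ by induction on $t$, and then on $k$.

Component $k$ receives a random set of arms $A^k_t$ with $\pi_t(A^k_t)\le m_k$, starting from $A^0_t=[K]$. It keeps a subset $D^k_t$, chosen as follows. Write $\mathbb E_*$ and $\mathbb P_*$ for conditioning on $\mathcal H^k_t$, and let $m=m_{k+1}$. Start with $A_1=A^k_t$, $D^k_t=\emptyset$, and $U_1$ the sure event. For $i=1,\dots,L$:

1. Define the $\mathcal H^k_t$-measurable set
$$B_i=\Big\{a:\ \mathbb E_*\big[\pi_t(a)1\{a\in A_i\}1_{U_i}\big]\ge\frac m{4K}\,\mathbb P_*(U_i)\Big\}.$$
2. On $U_i$, add $A_i\cap B_i$ to $D^k_t$ and set $A_{i+1}=A_i\setminus B_i$. Submit the query $(x_t,1_{A_{i+1}})$ to the $k$-th *mass code*, which has scale $m/12$. Let $U_{i+1}\subset U_i$ be the event that the answer exceeds $3m/4$.
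3. Outside $U_i$, set $A_{i+1}=A_i$ and skip the query.

Finally, set $A^{k+1}_t=A_{L+1}$ outside $U_{L+1}$. On $U_{L+1}$, which we call a *failure*, set $A^{k+1}_t=\emptyset$.

Answers are accurate within $m/4$, so $\pi_t(A^{k+1}_t)\le m_{k+1}$ always holds. On $U_{i+1}$, we have $\pi_t(A_{i+1})>m/2$. On the other hand, the definition of $B_i$ gives $\mathbb E_*[\pi_t(A_{i+1})1_{U_i}]\le\frac m4\mathbb P_*(U_i)$. Hence $\mathbb P_*(U_{i+1})\le\mathbb P_*(U_i)/2$, and a failure has conditional probability at most $1/T$.

The scale $m_{k+1}/12=2^{-k}/(48n)$ exceeds $4R/N$ by the choice of $n$. By Lemma 1 and (4), the entropies of all responses of the mass codes $0,\dots,k$ sum to at most

$$C\beta n^24^k\Lambda. \tag{9}$$

By induction over the queries, $D^k_t$ is determined by $\mathcal H^k_t$ and the responses of these codes up to round $t$.

Set $r^k_t=\pi_t1_{D^k_t}$ and $\hat r^k_t=\mathbb E[r^k_t\mid\mathcal H^k_t]$, so that $|\hat r^k_t|\le m_k$. We also have $|\hat r^0_t|>0$, since $|r^0_t|\ge1-m_1$ unless component $0$ fails. Define

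$$q^0_t=\frac{\hat r^0_t}{|\hat r^0_t|},\qquad\Phi_tv=v-|v|\,q^0_t,\qquad q^k_t=q^0_t+\frac{\Phi_t\hat r^k_t}{m_k}\quad(k\ge1).$$

These are probability vectors. The linear map $\Phi_t$ is $\mathcal H^0_t$-measurable and satisfies $|\langle\Phi_tv,\ell_t\rangle|\le\|v\|_1$.

**Step 5: The learner and its regret.** The actual learner draws $\kappa\in\{0,\dots,n\}$ once, with $\mathbb P(\kappa\ge k)=2^{-k}$. At round $t$, it draws the slot $i_t$. If $i_t\le\kappa$, it plays from $q^{i_t}_t$ and records the observation. Otherwise, it plays from $q^0_t$ and ignores the feedback.

The environment is oblivious, and $q^k_t$ uses only the slots $0,\dots,k$. We can therefore couple the learner with the virtual process so that their observations $O^k_t$ agree for all $k\le\kappa$, with $\kappa$ independent of the virtual process. The learner's expected loss at round $t$ is then

$$\mathbb E\Big\langle q^0_t+\sum_{k=1}^n\frac{2^{-k}}{2n}(q^k_t-q^0_t),\ \ell_t\Big\rangle=\mathbb E\Big\langle q^0_t+\sum_{k=1}^n\Phi_t\hat r^k_t,\ \ell_t\Big\rangle.$$

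We have $\Phi_t\hat r^0_t=0$ and $\Phi_t\pi_t=\pi_t-q^0_t$. The sets $D^k_t$ are disjoint, and the remainder $\pi_t-\sum_kr^k_t\ge0$ has mass at most $m_{n+1}$ unless some component fails. Consequently,

$$\mathbb E\,\mathrm{Reg}_T(\pi)\le\sum_{k=0}^n\sum_t\mathbb E\langle\Phi_t(\hat r^k_t-r^k_t),\ell_t\rangle+Tm_{n+1}+n+1. \tag{10}$$

We now telescope $r^k_t$ along the chain, starting at level $k$. Define

$$\xi^{k,k}_t=\pi^k_t1_{D^k_t},\qquad\xi^{k,j}_t=w^j_t1_{D^k_t}\quad(k<j\le J).$$

By (6), (7) and $\pi_t(D^k_t)\le2^{-k}$,

$$\|\xi^{k,j}_t\|_2\le27\cdot2^{-j},\qquad\Big\|r^k_t-\sum_{j=k}^J\xi^{k,j}_t\Big\|_1\le(15+12J)2^{-n}. \tag{11}$$

**Step 6: The cost of one correction.** Fix $k\le j$, write $\xi_t=\xi^{k,j}_t$, and let $\delta=27\cdot2^{-j}$. Given $\mathcal H^k_t$ and $\omega$, the observation $O^k_t$ reports arm $a$ with probability

$$\rho_t(a)=\frac12q^0_t(a)+\frac1{2n}\sum_{i=1}^kq^i_t(a).$$

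This satisfies $\rho_t\ge q^0_t/2$ and $\rho_t\ge2^{k-1}\hat r^k_t$.

*Step 6.1: Variance.* For $a\in B_i$, we have $r^k_t(a)\ge\pi_t(a)1\{a\in A_i\}1_{U_i}$. It follows that

$$\rho_t(a)\ge2^{k-1}\frac{m_{k+1}}{4K}\,\mathbb P_*(U_i)=\frac{\mathbb P_*(U_i)}{32nK}.$$

Every arm in the support of $\xi_t$ belongs to some $B_i$ for which $U_i$ occurs. With the convention $0/0=0$,

$$\mathbb E_*\sum_a\frac{\xi_t(a)^2}{\rho_t(a)}\le\sum_{i=1}^L\mathbb E_*\Big[1_{U_i}\frac{32nK\delta^2}{\mathbb P_*(U_i)}\Big]\le32nLK\delta^2 .$$

Also, $|\xi_t|^2\le K\delta^2$ and $\sum_aq^0_t(a)^2/\rho_t(a)\le2$. Therefore

$$\mathbb E_*\sum_a\frac{(\Phi_t\xi_t)(a)^2}{\rho_t(a)}\le68nLK\delta^2. \tag{12}$$

*Step 6.2: Information.* Let $Y_t$ collect the responses, up to round $t$, of the mass codes $0,\dots,k$, of chain code $j$, and of chain code $j-1$ if $j>k$. Then $\Phi_t\xi_t$ is determined by $(Y_t,\mathcal H^k_t)$, and $Y_t$ is determined by $(\omega,\mathcal H^k_t)$.

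Put $\Gamma_t(a)=\mathbb E_*[\ell_t(a)]-\mathbb E_*[\ell_t(a)\mid Y_t]$. Then

$$\mathbb E_*\langle\Phi_t(\mathbb E_*\xi_t-\xi_t),\ell_t\rangle=\mathbb E_*\langle\Phi_t\xi_t,\Gamma_t\rangle. \tag{13}$$

Given $\mathcal H^k_t$, the reported slot and arm are independent of $(Y_t,\ell_t)$. Writing $I_*$ for mutual information under $\mathbb P_*$, Pinsker's inequality gives

$$2\,\mathbb E_*\sum_a\rho_t(a)\Gamma_t(a)^2\le\sum_a\rho_t(a)I_*(Y_t;\ell_t(a))=I_*(Y_t;O^k_t). \tag{14}$$

Let $W_t$ denote the responses added to $Y_{t-1}$ at round $t$, and let $H$ denote entropy. Since $\mathcal H^k_{t+1}$ contains $\mathcal H^k_t$ and $O^k_t$,

$$H(Y_{t+1}\mid\mathcal H^k_{t+1})\le H(Y_t\mid\mathcal H^k_t)-I(Y_t;O^k_t\mid\mathcal H^k_t)+H(W_{t+1}).$$

Summing over $t$ and using (8) and (9),

$$\sum_tI(Y_t;O^k_t\mid\mathcal H^k_t)\le\sum_tH(W_t)\le C\beta\Lambda\,(n^24^k+4^j). \tag{15}$$

Apply the Cauchy–Schwarz inequality to (13), jointly over rounds, arms and outcomes. By (12), (14) and (15),

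$$\sum_t\mathbb E\langle\Phi_t(\mathbb E_*\xi_t-\xi_t),\ell_t\rangle\le C\sqrt{KT\beta\,nL\Lambda}\,\big(n2^{k-j}+1\big). \tag{16}$$

**Step 7: Conclusion.** Each of $n$, $L$ and $J$ is at most $C\Lambda$. Summing (16) over $0\le k\le n$ and $k\le j\le J$ gives at most

$$C\Lambda^{7/2}\sqrt{KT\beta}=C\Lambda^{7/2}\sqrt{KT/N}\,R.$$

The remainders in (11) contribute at most $2(n+1)(15+12J)2^{-n}T\le C\Lambda^3(T/N)R$ to (10). The last terms of (10) are at most $C\Lambda(T/N)R$. This proves the first bound of the theorem. The two special cases follow by taking $N=T$ and $N=\lceil T/K\rceil$. ∎

## D. Proof of Corollary 1

Following Foster and Krishnamurthy (2018), let $\phi(s)_a=\min\{1,(1+s_a/\gamma)_+\}$ and $\psi(s)=\phi(s)/\max\{1,\|\phi(s)\|_1\}$. Some coordinate of $f(x)$ is nonnegative, so $\psi(f(x))\in\Delta_K$. Moreover, $\psi(f(x))_a\le1\{f(x)_a\ge-\gamma\}$. It thus suffices to compete with $\Pi=\psi\circ\mathcal F$.

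We use two results of Rakhlin et al. (2015).

- The full-information minimax regret is at most twice the sequential Rademacher complexity of the loss class.
- Take $K$ classes with values in $[-1,1]$, each of complexity at least $1$. Compose them with a function that is $G$-Lipschitz in sup norm and may depend on the data point. The resulting complexity is at most $CG\ln^{3/2}(eT)$ times the sum of their complexities.

For every $\ell\in[0,1]^K$, the map $s\mapsto\langle\psi(s),\ell\rangle$ is $2K/\gamma$-Lipschitz in sup norm. Hence $R^{\rm full}_T(\Pi)\le CK^2\Lambda^{3/2}\mathfrak R/\gamma$. Theorem 2 with $N=T$ concludes. ∎

## E. Proof of Proposition 1

In the constructions below, unused rounds have zero losses.

**Item 1.** Run an anytime version of Hedge on each context $x$. Follow it with probability $w_x$, and play arm $1$ otherwise. If $x$ occurs $T_x$ times, the regret is at most $C\sum_xw_x\sqrt{T_x\ln K}$. At most $T$ contexts occur, so the Cauchy–Schwarz inequality bounds this by

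$$C\Big(T\ln K\sum_{x\le T}x^{-2/p}\Big)^{1/2}\le C\Lambda T^{1-1/\bar p}.$$

**Item 2.** For $p\le2$, use only the context $x=1$, for which $w_x=1$. The $c\sqrt{KT}$ lower bound of Auer et al. (2002) applies.

Let $p>2$ and $K\ge3$. Set $\tau=\lfloor(K-1)/2\rfloor\ge K/4$ and $M=\lfloor T/\tau\rfloor$. Present each context $x\le M$ for $\tau$ consecutive rounds. Arm $1$ has loss $1/2$. A hidden arm $h(x)$, drawn independently and uniformly from $\{2,\dots,K\}$, has loss $0$. All other arms have loss $1$.

Condition on the learner's randomness and on the earlier blocks. Let $m\le\tau$ be the number of distinct arms of $\{2,\dots,K\}$ that it would try in the block if they all returned loss $1$. Its expected loss in the block is at least

$$\Big(1-\frac m{K-1}\Big)\frac{\tau+m}2\ge\frac\tau2,$$

because $\tau+m\le K-1$. The policy $\pi_h$ loses $\tau(1-w_x)/2$. The expected regret is therefore at least $\frac12\tau M^{1-1/p}\ge cK^{1/p}T^{1-1/p}$.

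For $p>2$ and $K=2$, use each context $x\le T$ once. Give arm $1$ loss $1/2$ and arm $2$ an independent fair binary loss. The expected regret is $\sum_{x\le T}w_x/4\ge T^{1-1/p}/4$.

**Item 3.** Our adversary penalizes exploration, in the spirit of Marinov and Zimmert (2021). Let $M=\lfloor T^{p/(p+1)}\rfloor$ and $\tau=\lfloor T/M\rfloor$, so that $\tau w_x\ge1/2$ for all $x\le M$. Before the game, declare each context $x\le M$ *good* independently with probability $1/4$. Present each of them for $\tau$ consecutive rounds.

Arm $1$ always has loss $1/2$. Within a block, all other arms have loss $0$ if the context is good and $1$ otherwise, up to and including the first round in which the learner plays one of them. After that round, they have loss $1/2$. Let $h(x)=2$ on good contexts and $h(x)=1$ elsewhere.

The event that the learner leaves arm $1$ during block $x$ is independent of whether $x$ is good. Call its probability $u$. The learner's expected loss in the block is $\tau/2+u/4$. The expected loss of $\pi_h$ is at most $\tau/2-(1-u)\tau w_x/8$. Each block thus contributes at least $1/16$ to the expected regret.

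Some fixed set of good contexts therefore defines an adaptive adversary and a fixed policy with expected regret at least $M/16\ge T^{p/(p+1)}/32$. ∎
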